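# Short proofs of the Lachowska–Qi theorems on the center of the small quantum group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper [LQ] of Lachowska and Qi has two main theorems. The first says that three natural actions of $\mathfrak g$ on the center of the small quantum group coincide. The second says that the Higman ideal is the intersection of the Harish-Chandra center with its Fourier transform. We give short proofs of both. The first follows, in all Hochschild degrees, by exponentiating a divided power. The second follows from the triangularity of one matrix of Steinberg multiplicities.

## 1. The theorems

Let $\mathfrak g$ be a complex semisimple Lie algebra with adjoint group $G$ and Weyl group $W$. As in [LQ], we follow the conventions of [ABG]. Thus $q$ is a root of unity of odd order $l$, where $l$ exceeds the Coxeter number, is prime to the determinant of the Cartan matrix of $\mathfrak g$, and is prime to $3$ if $\mathfrak g$ has a factor $G_2$.

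Let $\mathsf U$ be Lusztig's quantum group, with $K_i^l=1$, and let $\phi$ be the quantum Frobenius map. The small quantum group $\mathsf u\subset\mathsf U$ is generated by the $E_i,F_i,K_i$. Write $Z$ for its center and $\mathsf u_0$ for its principal block. Put $\operatorname{ad}h(y)=\sum h_1yS(h_2)$.

### The three actions

Let $E$ be any of the elements $E_i^{(l)},F_i^{(l)}$, and let $e=\phi(E)$ be the corresponding Chevalley generator of $\mathfrak g$. Lusztig's formulas [Lu2] give
$$\Delta E=E\otimes1+1\otimes E+\sum E'\otimes E'',\qquad S(E)=-E,\qquad [E,\mathsf u]\subset\mathsf u,\tag{1}$$
with $E',E''\in\mathsf u\cap\ker\epsilon$. Hence $D=[E,-]$ is a derivation of $\mathsf u$. It is nilpotent, since it shifts the root grading by $\pm l\alpha_i$.

**(I) Commutators.** The generator $e$ acts on Hochschild cochains by the Gerstenhaber bracket with $D$:
$$(L_Dc)(a_1,\dots,a_n)=Dc(a_1,\dots,a_n)-\sum_k c(a_1,\dots,Da_k,\dots,a_n).$$
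On $Z=\mathrm{HH}^0(\mathsf u)$ this is $z\mapsto Ez-zE$.

**(II) The adjoint action.** The Hopf quotient $\mathsf U/\!/\mathsf u$, and hence $\mathfrak g$, acts on $\mathrm{HH}^\bullet(\mathsf u)\cong\operatorname{Ext}^\bullet_{\mathsf u}(\mathbb C,\mathsf u_{\rm ad})$ [GK]. On $Z$, the generator $e$ acts by $\operatorname{ad}E$.

**(III) The geometric action.** Let $\widetilde{\mathcal N}$ be the Springer resolution, with $\mathbb C^*$ dilating the fibers. Bezrukavnikov and Lachowska [BL] construct an isomorphism
$$\bigoplus_{i+j+k=n}H^i(\widetilde{\mathcal N},\wedge^jT\widetilde{\mathcal N})^k\;\cong\;\mathrm{HH}^n(\mathsf u_0),\tag{2}$$
where $k$ is the $\mathbb C^*$-degree. On the left, $\mathfrak g$ acts by Schouten brackets with the vector fields it generates. This is the derivative of the natural action of $G$.

**Theorem A.** *Actions (I) and (II) coincide on $\mathrm{HH}^\bullet(\mathsf u)$ and preserve the blocks. On $\mathrm{HH}^\bullet(\mathsf u_0)$ they coincide with (III).*

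This contains [LQ, Theorems 3.3 and 3.11], which state the comparison on the center.

### The Higman ideal

The Hopf algebra $\mathsf u$ is unimodular and factorizable [Ly]. Let $\Lambda\in\mathsf u$ and $\lambda\in\mathsf u^*$ be nonzero left integrals, and write $Q=R_{21}R=\sum Q_1\otimes Q_2$. The Radford map $\psi:\mathsf u\to\mathsf u^*$, the Drinfeld map $\jmath:\mathsf u^*\to\mathsf u$ and the Fourier transform $\mathcal F$ are the bijections
$$\psi(y)(a)=\lambda(ay),\qquad \jmath(f)=\sum f(S^{-1}Q_1)\,Q_2,\qquad \mathcal F=\jmath\circ\psi .$$

The grouplike element $\kappa=K_{-2\rho}$ satisfies $S^2(a)=\kappa a\kappa^{-1}$. For a finite-dimensional module $M$, put $\chi_M(a)=\operatorname{Tr}_M(\kappa a)$. The $\chi_M$ span a subalgebra $\mathcal G\subset\mathsf u^*$, the complexified Grothendieck ring. (In [LQ] Drinfeld's element replaces $\kappa$. The two differ by a central unit, so the span is the same.) Define
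$$Z_{\rm HC}=\jmath(\mathcal G),\qquad Z_{\rm Hig}=\operatorname{ad}\Lambda(\mathsf u).$$

**Theorem B** ([LQ, Theorems 4.3 and 4.8]). *We have*
$$Z_{\rm Hig}=Z_{\rm HC}\cap\mathcal F(Z_{\rm HC}).$$
*Each block of $\mathsf u$ has a Cartan matrix of rank one and meets $Z_{\rm Hig}$ in a line. For $\mathfrak g=\mathfrak{sl}_n$, the number of blocks, and hence $\dim Z_{\rm Hig}$, is $\frac1{l+n}\binom{l+n}{n}$.*

## 2. Earlier proofs and what is new

**Theorem A.** The only earlier argument I know is that of [LQ]. Besides (2), it uses three results:

- a computation of the degree-zero vector fields on $\widetilde{\mathcal N}$;
- the Calaque–Van den Bergh theorem on Gerstenhaber structures;
- the Ginzburg–Kumar identification of $H^\bullet(\mathsf u,\mathbb C)$ with the functions on the nilpotent cone.

It compares the actions on that function algebra. We use none of these three results. We show directly that each map in the definition of (2) commutes with the root subgroups of $G$, which treats all degrees at once. The identification of these subgroups with $\exp(tD)$ on the quantum side appears in Negron [N, Proposition 9.4]; we prove the form we need.

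**Theorem B.** Lachowska [La1] showed that the intersection is the socle of $Z_{\rm HC}$, and [LQ] identified it with $Z_{\rm Hig}$ by a dimension count. Both proofs rest on the Brown–Gordon description [BG] of $Z_{\rm HC}$ by partial coinvariant algebras, and on the Lyubashenko–Majid formula for $\mathcal F^2$ [LM]. To count blocks, [LQ] also uses the linkage principle and an enumeration of Gorsky–Mazin–Vazirani. Bellamy and Thiel [BT] later proved the rank-one statement for a wider class of algebras. For quantum groups, their proof uses that the center of the De Concini–Kac algebra is normal and Gorenstein.

We keep the dimension count of [LQ] and remove all of these inputs. The Brown–Gordon theorem is replaced by a highest weight argument (Lemma 4), inspired by the classical divisibility of projective characters by the Steinberg character (see [La2, §3]). The formula for $\mathcal F^2$ is avoided by working with $\mathcal F^{-1}$. The number of blocks then comes out of the same count. Lemmas 2 and 3 are known Hopf-algebraic facts [LM, CW, LQ], and we include their proofs.

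No result of [LQ] is assumed below.

## 3. Proof of Theorem A

### 3.1. Actions (I) and (II) agree

Apply the identity $hy=\sum\operatorname{ad}h_1(y)\,h_2$ to $h=E$. By (1),
$$Dy=\operatorname{ad}E(y)+\sum\operatorname{ad}E'(y)\,E''\qquad(y\in\mathsf u).\tag{3}$$
If $y$ is central, then $\operatorname{ad}E'(y)=\epsilon(E')y=0$. This proves the claim on $Z$.

For higher degrees, take a projective $\mathsf U$-resolution $P\to\mathbb C$. It is also $\mathsf u$-projective, as $\mathsf U$ is free over $\mathsf u$. For any $\mathsf U$-module $V$, the natural action of $e$ on $\operatorname{Ext}_{\mathsf u}^\bullet(\mathbb C,V)$ is induced by $f\mapsto Ef-fE$ on $\operatorname{Hom}_{\mathsf u}(P,V)$. This is clear in degree zero, and follows in general by dimension shifting.

The complex $P\otimes\mathsf u$, with $h(p\otimes y)h'=\sum h_1p\otimes h_2yh'$, is a projective bimodule resolution of $\mathsf u$. The isomorphism in (II) sends $f\in\operatorname{Hom}_{\mathsf u}(P,\mathsf u_{\rm ad})$ to the bimodule map $\tilde f(p\otimes y)=f(p)y$.

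The commutator with $E$ in the $\mathsf U$-bimodule $P\otimes\mathsf U$ restricts to an operator on $P\otimes\mathsf u$:
$$\tilde D(p\otimes y)=Ep\otimes y+p\otimes Dy+\sum E'p\otimes E''y .$$
It is a chain map, it lifts $D$, and it satisfies the Leibniz rule with respect to $D$ on both sides. For any such lift to a projective bimodule resolution, $L_D$ is computed by $\tilde f\mapsto D\tilde f-\tilde f\tilde D$ [SA]. By (3),
$$\begin{aligned}(D\tilde f-\tilde f\tilde D)(p\otimes1)&=Df(p)-f(Ep)-\sum\operatorname{ad}E'(f(p))\,E''\\&=\operatorname{ad}E(f(p))-f(Ep).\end{aligned}$$
The last expression is action (II). Finally, derivations kill central idempotents, so $D$ preserves every block.

### 3.2. The definition of (2)

We recall the construction in [BL, Theorems 3, 4, 7 and Proposition 11], since it defines action (III).

**(a)** The functor $\Psi:D^b\mathrm{Coh}^{G\times\mathbb C^*}(\widetilde{\mathcal N})\to D^b(\mathsf U\text{-mod})$ of [ABG] commutes with the action of the tensor category $\operatorname{Rep}G$. On the target, this category acts through $\phi$.

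**(b)** Let $G$ act on $\mathbb C[G]$ by $(gf)(x)=f(g^{-1}x)$. Consider finitely generated $\mathbb C[G]$-modules $M$, either in equivariant quasi-coherent sheaves or in locally finite $\mathsf U$-modules graded by the root lattice. Write $M_g=M/\mathfrak m_gM$ for the fiber at $g\in G$.

The functor $M\mapsto M_1$ is an equivalence onto $\mathrm{Coh}^{\mathbb C^*}(\widetilde{\mathcal N})$ in the first case, and onto $\mathsf u$-mod in the second [AG]. By (a), $\Psi$ takes $\mathbb C[G]$-modules to $\mathbb C[G]$-modules. This defines
$$\Phi:D^b\mathrm{Coh}^{\mathbb C^*}(\widetilde{\mathcal N})\to D^b(\mathsf u_0\text{-mod}),\qquad \Phi(M_1)=\Psi(M)_1 .$$

**(c)** Do the same for $\mathfrak g\oplus\mathfrak g$, and identify $\mathsf u\otimes\mathsf u$-modules with bimodules through the antipode. Call the resulting functor $\Phi_2$. Put $B=\Phi_2(\mathcal O_\Delta)$, where $\mathcal O_\Delta$ is the structure sheaf of the diagonal in $\widetilde{\mathcal N}^2$. Then (2) is the chain of isomorphisms
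$$H^\bullet(\wedge^\bullet T\widetilde{\mathcal N})\xrightarrow{\ \rm HKR\ }\operatorname{Ext}^\bullet(\mathcal O_\Delta,\mathcal O_\Delta)\xrightarrow{\ \Phi_2\ }\operatorname{Ext}^\bullet(B,B)\xleftarrow{\ B\otimes^L_{\mathsf u_0}-\ }\mathrm{HH}^\bullet(\mathsf u_0).\tag{4}$$
Here HKR is the Hochschild–Kostant–Rosenberg map, and the first two spaces are summed over all $\mathbb C^*$-degrees.

### 3.3. Actions (I) and (III) agree

Fix $t\in\mathbb C$ and put
$$g=\exp(te)\in G,\qquad\theta=\exp(tD)\in\operatorname{Aut}_{\rm alg}(\mathsf u).$$
Write $g_*$ and $\theta_*$ for transport of structure. Thus $\theta_*V$ is the module $V$ with $a\in\mathsf u$ acting as $\theta^{-1}(a)$.

**Lemma 1.** *There is a natural isomorphism $\Phi\circ g_*\cong\theta_*\circ\Phi$.*

*Proof.* We show that on both sides, transport of structure replaces the fiber at $1$ by the fiber at $g$.

On the geometric side, $M$ is a sheaf on $G\times\widetilde{\mathcal N}$, equivariant for the diagonal action. The element $g$ maps $(1,x)$ to $(g,gx)$, so $M_g\cong g_*M_1$.

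On the quantum side, $\mathsf u$ acts on $\mathbb C[G]$ through $\epsilon$. For $f\in\mathbb C[G]$, $a\in\mathsf u$ and $m\in M$, formula (1) therefore gives
$$E(fm)=(ef)\,m+f\,Em,\qquad E(am)=(Da)\,m+a\,Em.$$
The operator $E$ is locally nilpotent on $M$, so $\gamma=\exp(tE)$ is defined and invertible. It satisfies
$$\gamma(fm)=(gf)\,\gamma m,\qquad\gamma(am)=\theta(a)\,\gamma m.$$
Since $g\mathfrak m_1=\mathfrak m_g$, the map $\gamma$ induces an isomorphism $\theta_*M_1\cong M_g$.

Right translations are automorphisms of the $G$-algebra $\mathbb C[G]$. Twisting module structures by them therefore commutes with $\Psi$. Applied to a twist of $M$, the definition of $\Phi$ reads $\Phi(M_g)\cong\Psi(M)_g$. Hence
$$\Phi(g_*M_1)\cong\Phi(M_g)\cong\Psi(M)_g\cong\theta_*\big(\Psi(M)_1\big)=\theta_*\Phi(M_1).$$
Each step is natural and compatible with shifts and $\mathbb C^*$-twists. ∎

Since $S(E)=-E$, we have $SD=DS$, and so $S\theta=\theta S$. Thus transport by $\theta\otimes\theta$ corresponds, under the identification in (c), to transport of bimodules by $\theta$. Applying Lemma 1 once for each factor of $G\times G$ gives $\Phi_2\circ(g,g)_*\cong\theta_*\circ\Phi_2$. The diagonal is invariant under $(g,g)$, so we obtain an isomorphism $\beta:\theta_*B\to B$.

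Now act on the four terms of (4): by $g_*$ on the first two, by $y\mapsto\beta\,\theta_*(y)\,\beta^{-1}$ on the third, and by $\theta_*$ on the fourth. All three arrows commute with these operators.

- The first does because HKR is natural under automorphisms. (This remains true if HKR is twisted by an invariant class, such as the square root of the Todd class.)
- The second does by the naturality in Lemma 1 and the definition of $\beta$.
- The third does because the tensor product is a bifunctor: $\beta\,(\mathrm{id}_{\theta_*B}\otimes\theta_*c)\,\beta^{-1}=\mathrm{id}_B\otimes\theta_*c$.

So (2) intertwines $\exp(te)_*$ with $\exp(tD)_*$ for every $t$. Both are polynomial in $t$ in each degree. Their derivatives at $t=0$ are the Schouten action of $e$ and the operator $L_D$. The elements $e$ generate $\mathfrak g$, so Theorem A follows. ∎

## 4. Proof of Theorem B

We use the following standard facts.

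- **Integrals** [R]. The map $f\mapsto\sum\Lambda_1f(\Lambda_2)$ is a bijection $\mathsf u^*\to\mathsf u$. By unimodularity, $\lambda(xy)=\lambda(yS^2(x))$.
- **Drinfeld's homomorphism** [D]. The map $\jmath$ restricts to an algebra homomorphism $\mathcal G\to Z$.
- **Lusztig's tensor product theorem** [Lu1]. Call a weight $\mu$ restricted if $0\le\langle\mu,\alpha_i^\vee\rangle<l$ for all $i$. The simple $\mathsf U$-modules $L(\mu)$ with $\mu$ restricted are, on restriction, exactly the distinct simple $\mathsf u$-modules. For $\nu$ dominant, $L(\mu+l\nu)\cong L(\mu)\otimes\phi^*V(\nu)$, where $V(\nu)$ is the simple $\mathfrak g$-module.

### 4.1. Two Hopf-algebraic identities

**Lemma 2.** $\mathcal F(Z_{\rm Hig})=Z_{\rm Hig}$.

*Proof.* The element $Q$ commutes with $\Delta(\mathsf u)$. Computing $\sum(S(h_1)\otimes1)\,Q\,\Delta(h_2)\,(1\otimes S(h_3))$ in two ways gives
$$\sum S(h_1)Q_1h_2\otimes Q_2=\sum Q_1\otimes\operatorname{ad}h(Q_2).$$
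Therefore
$$\begin{aligned}\mathcal F(\operatorname{ad}h(y))&=\sum\lambda\big(S^{-1}(Q_1)h_1yS(h_2)\big)Q_2\\&=\sum\lambda\big(S^{-1}(S(h_1)Q_1h_2)\,y\big)Q_2=\operatorname{ad}h(\mathcal Fy).\end{aligned}$$
Take $h=\Lambda$ and use that $\mathcal F$ is bijective. ∎

**Lemma 3.** *$\psi(Z_{\rm Hig})$ is the span $\mathcal P\subset\mathcal G$ of the $\chi_M$ with $M$ projective.*

*Proof.* The map $\Theta(x)=\sum\lambda(xS(\Lambda_2))\Lambda_1$ is a bijection of $\mathsf u$. As $\Lambda$ is a left integral,
$$\sum\Lambda_1\otimes S(\Lambda_2)h=\sum h_1\Lambda_1\otimes S(h_2\Lambda_2)h_3=\sum h\Lambda_1\otimes S(\Lambda_2).$$
Hence $\Theta(x)=\sum\lambda(S(\Lambda_2)S^2(x))\Lambda_1=S^2(x)\Theta(1)=\kappa xw$, where $w=\kappa^{-1}\Theta(1)$. Since $\Theta$ is bijective, $w$ is a unit. Now
$$\begin{aligned}\psi(\operatorname{ad}\Lambda(y))(a)&=\sum\lambda(a\Lambda_1yS(\Lambda_2))\\&=\operatorname{Tr}\big(x\mapsto\Theta(axy)\big)=\operatorname{Tr}\big(x\mapsto\kappa a\,x\,yw\big).\end{aligned}$$
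The generalized eigenspaces $M_s$ of right multiplication by $yw$ are direct summands of the regular module. The last trace equals $\sum_s s\,\chi_{M_s}(a)$, so the functional lies in $\mathcal P$. Conversely, if $yw$ is an idempotent $c$, we get $\chi_{\mathsf uc}$, and these functionals span $\mathcal P$. ∎

### 4.2. The Steinberg pairing

Let $\sigma=(l-1)\rho$. Define a linear form on $\mathcal G$ by the composition multiplicity of the Steinberg module:
$$\tau(\chi_M)=[M:L(\sigma)].$$

**Lemma 4.** *The bilinear form $(\chi,\chi')\mapsto\tau(\chi\chi')$ on $\mathcal G$ is nondegenerate.*

*Proof.* The map $\eta\mapsto\sigma-\eta$ permutes the restricted weights. So it suffices to show that the matrix
$$m_{\mu\eta}=[L(\mu)\otimes L(\sigma-\eta):L(\sigma)]_{\mathsf u}\qquad(\mu,\eta\text{ restricted})$$
is invertible.

The tensor product is a $\mathsf U$-module whose weights are all $\le\sigma+\mu-\eta$, and this top weight has multiplicity one. By the tensor product theorem, only its composition factors $L(\sigma+l\nu)$, with $\nu$ dominant, contribute to $m_{\mu\eta}$. If such a factor occurs, then $\mu-\eta$ is $l\nu$ plus a sum of positive roots.

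The height $\mathrm{ht}=\langle-,\rho^\vee\rangle$ is positive on positive roots and on nonzero dominant weights. Hence either $\mathrm{ht}\,\mu>\mathrm{ht}\,\eta$, or $\mu=\eta$ and $\nu=0$. When $\mu=\eta$, the top weight is $\sigma$, so $m_{\mu\mu}=1$. Ordered by height, the matrix is unitriangular. ∎

### 4.3. The intersection

Write $A=Z_{\rm HC}\cong\mathcal G$, let $N$ be its nilradical, and let $b$ be the number of blocks of $\mathsf u$. By definition $\mathcal F^{-1}(A)=\psi^{-1}(\mathcal G)$. Put
$$I=A\cap\mathcal F^{-1}(A).$$

Lemma 3 gives $Z_{\rm Hig}\subset\mathcal F^{-1}(A)$. Lemma 2 then gives $Z_{\rm Hig}\subset A$. So $Z_{\rm Hig}\subset I$.

Next, $NI=0$. Indeed, let $n\in N$ and $y\in I$. For each $a\in\mathsf u$ the element $\kappa an$ is nilpotent, so every $\chi_M$ vanishes at $an$. As $\psi(y)\in\mathcal G$, we get $\psi(ny)(a)=\psi(y)(an)=0$. Hence $ny=0$.

Thus $I$ is orthogonal to $N$ for the form of Lemma 4, transported to $A$. It follows that $\dim I\le\dim A/N$. Moreover, $A/N$ embeds in $Z/\operatorname{rad}Z\cong\mathbb C^b$.

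On the other hand, the $\chi_{L(\mu)}$ are linearly independent. So $\dim\mathcal P$ is the sum of the ranks of the Cartan matrices $C_1,\dots,C_b$ of the blocks, each of which is nonzero. Altogether,
$$b\le\sum_{k=1}^b\operatorname{rank}C_k=\dim Z_{\rm Hig}\le\dim I\le\dim A/N\le b.\tag{5}$$

Equality holds throughout. Hence $Z_{\rm Hig}=A\cap\mathcal F^{-1}(A)$. Applying $\mathcal F$ and Lemma 2 gives
$$Z_{\rm Hig}=\mathcal F(A)\cap A.$$

Also, every $C_k$ has rank one. If $1_k$ is the idempotent of the $k$-th block, that block meets $Z_{\rm Hig}$ in $1_kZ_{\rm Hig}=\operatorname{ad}\Lambda(1_k\mathsf u)$. By Lemma 3, $\psi$ maps this space onto the span of the projective characters of the block. Its dimension is therefore $\operatorname{rank}C_k=1$.

### 4.4. The number of blocks

By (5), $b=\dim A/N$ is the number of algebra homomorphisms $\mathcal G\to\mathbb C$.

Let $T$ be a maximal torus of the simply connected group with Lie algebra $\mathfrak g$. Formal characters identify the complexified Grothendieck ring of finite-dimensional $\mathsf U$-modules with $\mathbb C[T]^W$. By the tensor product theorem, restriction maps this ring onto $\mathcal G$, with kernel spanned by the functions
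$$t\mapsto\operatorname{ch}L(\mu)(t)\cdot\big(\operatorname{ch}V(\nu)(t^l)-\dim V(\nu)\big).$$
The $\operatorname{ch}V(\nu)$ separate $W$-orbits, so these functions all vanish at $t$ exactly when $t^l=1$. Hence, in every type,
$$b=\big|\{t\in T:t^l=1\}/W\big|.$$

For $SL_n$, these orbits are the $n$-element multisets of $l$-th roots of unity with product $1$. Without the product condition there are $\binom{l+n-1}{n}$ multisets. Multiplying all entries by an $l$-th root of unity $\zeta$ multiplies the product by $\zeta^n$. Since $\gcd(l,n)=1$, all $l$ values of the product occur equally often. Therefore
$$b=\frac1l\binom{l+n-1}{n}=\frac1{l+n}\binom{l+n}{n}.$$
This completes the proof of Theorem B. ∎
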